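\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Optimal total degree and Newton polygon bounds for $L$-functions of families of toric exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haessig and Sperber bounded the total degree of the $L$-function obtained by applying a linear algebra operation to a lower order deformation of a nondegenerate toric exponential sum. Their bound is exponential in the order of the operation. We replace it by $2^{s-1}\max(V,2)$ times the rank, where $s$ is the number of parameters and $V$ is the normalized volume of the relative polytope, and we show that this is attained. We also prove a Hodge lower bound for the Newton polygon of all the zeros and poles taken together, with no condition on the operation. Finally we drop the nondegeneracy and lower order hypotheses. For an arbitrary family we obtain an explicit bound of polynomial growth for symmetric power and moment $L$-functions, which answers an effectivity question of Wan.
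\end{abstract}

\section{Introduction}

An exponential sum depending on parameters gives rise to infinitely many $L$-functions, one for each symmetric, exterior or tensor power of its Frobenius eigenvalues. The number of their zeros and poles governs the error terms in equidistribution theorems, and their Newton polygons govern congruences. In both problems the power is allowed to grow, so the dependence of the estimates on it matters.

Dwork \cite{Dw} and Robba \cite{Ro} studied such $L$-functions $p$-adically for the Legendre and Kloosterman families. Haessig and Sperber \cite{HS} treated a general class of families in any number of parameters, extending the methods of Bombieri \cite{Bo} and of Adolphson and Sperber \cite{AS87}. We begin by recalling their result.

For a rational polytope $\Omega$ containing the origin, put $w_\Omega(u):=\inf\{c\geq 0 \mid u\in c\Omega\}$, which is $+\infty$ outside the cone over $\Omega$. Let $\Vol(\Omega)$ be $(\dim\Omega)!$ times the volume of $\Omega$ relative to the integer lattice in its span. Let $q=p^a$, $s\geq1$ and $\bb T:=\bb G_m^s$. A \emph{lower order family} is a Laurent polynomial
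\[
G(x,t)=f(x)+P(x,t)\in\bb F_q[x_1^\pm,\ldots,x_n^\pm,t_1^\pm,\ldots,t_s^\pm]
\]
such that $\Delta:=\Delta_\infty(f)$, the convex hull of $0$ and the exponents of $f$, has dimension $n$, $f$ is nondegenerate with respect to $\Delta$, and $w_\Delta(\mu)<1$ for each monomial $t^\gamma x^\mu$ of $P$. Its \emph{relative polytope} $\Gamma\subset\bb R^s$ is the convex hull of $0$ and the points $\gamma/(1-w_\Delta(\mu))$. Set
\[
N:=\Vol(\Delta),\qquad V:=\Vol(\Gamma),\qquad \tilde s:=\dim\Gamma .
\]

Fix a nontrivial character $\psi$ of $\bb F_p$, and write $\fL(g)$ for the $\ell$-adic Artin--Schreier sheaf of a function $g$. The compactly supported direct image of $\fL(G)$ on $\bb T$ is a lisse sheaf $\cc F$ of rank $N$, placed in degree $n$ (see \cite{AS89}, \cite{DL}, and Katz's argument in \cite[\S3.3]{HS}). Its Frobenius eigenvalues at a closed point $\lambda$ form a multiset $\cc A(\lambda)$. A \emph{linear algebra operation} $\cc L$ of order $k=|\cc L|$ is a functor cut out of the $k$-th tensor power by an idempotent of $\bb Q[S_k]$. We write $\cc LN$ for the rank of $\cc L\cc F$ and
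\[
L(\cc L\cc A,T):=\prod_{\lambda\in|\bb T|}\ \prod_{\xi\in\cc L\cc A(\lambda)}(1-\xi T^{\deg\lambda})^{-1},\qquad
L(\cc L\cc A,T)^{(-1)^{s+1}}=\frac{\prod_{i=1}^R(1-\alpha_iT)}{\prod_{j=1}^S(1-\beta_jT)},
\]
the fraction being reduced. The $\alpha$'s are Frobenius eigenvalues on the groups $H^{s+i}_c(\bb T,\cc L\cc F)$, $0\leq i\leq s$, with $i$ even, and the $\beta$'s on those with $i$ odd. The estimates of \cite[Theorem 1.1]{HS} give $0\leq R-S\leq V\cdot\cc LN$ and
\begin{equation}\label{E:HS}
R+S\leq 2^{\tilde s+(1+1/\tilde s)n|\cc L|}\,(1+2^{1+1/\tilde s})^s\,V\cdot\cc LN .
\end{equation}

Our first result removes the factor exponential in $|\cc L|$ and finds the best constant. Let $r(\Omega)$ be the dimension of the span of the lattice points $\gamma$ with $2\gamma\in\Omega$.

\begin{theorem}\label{T:main}
For every lower order family, every $p$, and every operation $\cc L$:
\begin{enumerate}
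\item[(a)] The $\alpha_i$ and $\beta_j$ lie in at most $V\cdot\cc LN$ classes modulo $q^{\bb Z}$.
\item[(b)] $\dim H_c^{s+i}(\bb T,\cc L\cc F)\leq\binom si\,V\cdot\cc LN$.
\item[(c)] The total degree satisfies
\[
R+S\leq 2^{s-1}\max(V,2)\cdot\cc LN\qquad\text{and}\qquad R+S\leq 2^{s-r(\Gamma)}\,V\cdot\cc LN,
\]
and the same bounds hold for the sum of the dimensions in (b).
\end{enumerate}
\end{theorem}

The first bound in (c) is attained for every $s$ and $p$. For odd $p$ it is attained with $V$ and $\cc LN$ arbitrarily large (Section \ref{SS:ex}). When $r(\Gamma)=s$, the second says that the known bound for the degree already bounds the total degree. Part (a) answers a question raised after \cite[Lemma 2.1]{HS}.

We turn to Newton polygons. The \emph{slopes} of a Frobenius module are the $q$-adic orders of its eigenvalues. Let $\Pi=\sum_{j=1}^m X^{h_j}$ with $h_1\leq\cdots\leq h_m$. A multiset \emph{lies above} $\Pi$ if it has at most $m$ elements and, for each $j$, the sum of any $j$ of them is at least $h_1+\cdots+h_j$. A lattice polytope $\Omega$ containing $0$ has the Hodge polynomial
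\[
H_\Omega(X):=(1-X)^{\dim\Omega}\sum_u X^{w_\Omega(u)},
\]
where $u$ runs over the lattice points of the cone over $\Omega$. It is a sum of $\Vol(\Omega)$ rational powers of $X$. If $H_\Delta=\sum_{i=1}^NX^{w_i}$, let $\cc LH_\Delta$ be the trace of $\cc L(\mathrm{diag}(X^{w_1},\ldots,X^{w_N}))$. Call $\Omega\subset\bb R^s$ \emph{admissible} if it has dimension $s$ and equals $\Delta_\infty(g)$ for some nondegenerate $g$ over $\Fbar$. An $s$-dimensional lattice polytope containing $0$ is admissible for all but finitely many $p$.

\begin{theorem}\label{T:hodge}
Let $\Omega\supset\Gamma$ be admissible and put $\Pi:=H_\Omega\cdot\cc LH_\Delta$.
\begin{enumerate}
\item[(a)] The slopes of $H_c^{s+i}(\bb T,\cc L\cc F)$ lie above $\binom si X^i\,\Pi$.
\item[(b)] For each $i$, lower the slopes of $H_c^{s+i}(\bb T,\cc L\cc F)$ by $i/2$. The union of the resulting multisets lies above $(1+X^{1/2})^{s-r(\Omega)}\,\Pi$.
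\end{enumerate}
In particular, if $r(\Omega)=s$, then the $R+S$ numbers $\ord_q\alpha_i$ and $\ord_q\beta_j-\frac12$ together lie above the Hodge polynomial $\Pi$.
\end{theorem}

Equality can hold in the last statement even when poles are present, so the shift $\frac12$ cannot be increased. If $\Gamma$ is not itself admissible it has to be enlarged, and we do not claim sharpness in that case.

Lastly, let $G(x,t)$ be an \emph{arbitrary} Laurent polynomial. Operations act on complexes and on $\bb Z/2$-graded spaces with the usual sign rule, and we define $L(\cc L\cc A,T)$ to be the $L$-function of $\cc L(R\pr_!\fL(G)[n])$. For a lower order family this is the previous definition. Choose $d$ prime to $p$ and larger than $\sum_l|\mu_l|$ for all monomials $t^\gamma x^\mu$ of $G$. Let $\Gamma_d$ be the relative polytope of the lower order family $\sum_l(x_l^d+x_l^{-d})+G$, and put
\[
N':=(2d+2n+2s)^n,\qquad N_\pm:=\tfrac12\big(N'\pm(2d)^n\big).
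\]

\begin{theorem}\label{T:all}
For arbitrary $G$, the total degree of $L(\cc L\cc A,T)$ is at most
\[
2^{s-r(\Gamma_d)}\Vol(\Gamma_d)\cdot\dim\cc L(\bb Q^{N_+|N_-}),
\]
where $\bb Q^{N_+|N_-}$ has even dimension $N_+$ and odd dimension $N_-$, and $\dim$ is the total dimension. For $\Sym^k$ and $\wedge^k$ this is at most $2^s\Vol(\Gamma_d)\binom{N'+k-1}{k}$.
\end{theorem}

Fu and Wan \cite{FW} bounded the total degree of the $k$-th moment zeta function by $c_1k^{c_2}$, and Wan \cite[\S4]{Wa} asked how to make $c_1$ effective over a base of dimension at least two. Theorem \ref{T:all} does this (Section \ref{SS:all}). Unlike Theorem \ref{T:main}, it does not have the optimal order of growth in $k$.

The closest earlier results are the following. Wan and Zhang \cite{WZ} bound the Betti numbers of a single toric sum in $s$ variables by $2^s$ times the normalized volume, with a refinement in mixed volumes, and prove semicontinuity of the Newton polygon in the middle degree. Applied to the $k$-fold fibre sum of $G$, their volume bound gives $2^{nk+s}VN^k$. Hu and Teyssier \cite{HT} bound the Betti numbers of any lisse sheaf by its rank times a polynomial in its highest logarithmic conductor. This gives linear growth in the rank, with a constant which is made explicit on affine space and does not reflect the polytope. Hodge bounds for symmetric powers are known for Kloosterman sums \cite{Ha}, \cite{FSY}, and for hyper-Kloosterman sums under a condition linking $\cc L$ and $p$ \cite{HS2}. Those are particular one-parameter families, which are not of lower order.

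Our method is to twist $\cc L\cc F$ by a general rank one sheaf until its Dwork cohomology can be computed, and then to remove the twist. The second step is carried out in Section \ref{S:general} for any perverse sheaf. It rests on Katz's semicontinuity principle \cite{Ka}, which was applied to Betti numbers in \cite{WZ}. The point we add is that a twist of Swan conductor two controls the slopes in all degrees at once, without loss. The first step, in Section \ref{S:toric}, builds on the relative cohomology of \cite{HS}.

\section{$L$-functions on a torus}\label{S:general}

Fix an isomorphism $\Ql\cong\bb C_p$. Sheaves are defined over finite extensions of $\bb F_q$, cohomology is geometric, and slopes are normalized so as not to change under extension of the field. Parameters lie in $\Fbar$. ``Almost all'' means all but finitely many, and ``general'' means in a dense Zariski open set.

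We write $H\succeq\Pi$ if the slopes of $H$ lie above $\Pi$. This passes to subquotients of $H$, and $H\succeq\Pi$, $H'\succeq\Pi'$ imply $H\oplus H'\succeq\Pi+\Pi'$. We allow the exponent $-\infty$, so that $H\succeq mX^{-\infty}$ just means $\dim H\leq m$. For a complex $M$, put
\[
\bb H(M):=\bigoplus_iH^i_c(M)(i/2),
\]
where the twist lowers slopes by $i/2$.

\begin{lemma}\label{L:spec}
Let $\cc V$ be a constructible sheaf on $\bb A^1$ without punctual sections. If $\cc V_\tau\succeq\Pi$ for almost all $\tau$, then $\cc V_0\succeq\Pi$.
\end{lemma}

\begin{proof}
We use Deligne's integrality argument \cite[XXI, \S5]{SGA7}. Let $\iota:U\to\bb A^1$ be a dense open set, not containing $0$, on which $\cc V$ is lisse and the hypothesis holds. Then $\cc V_0$ embeds in $(\iota_*\iota^*\cc V)_0$, which bounds its dimension. Fix $j$ with $h:=h_1+\cdots+h_j$ finite and let $\cc W:=\wedge^j\iota^*\cc V$. We have
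\[
\wedge^j\cc V_0\subset(\iota_*\cc W)_0\subset H^1_c(U,\cc W).
\]
All stalks of $\cc W$ have slopes at least $h$. So the Euler product $L(U,\cc W,T)$ converges and has no zero in the disc $\ord_qT>-h$, and $H^2_c(U,\cc W)$ has slopes at least $h+1$. By the trace formula, $H^1_c(U,\cc W)$ has slopes at least $h$.
\end{proof}

\begin{lemma}\label{L:perv}
\begin{enumerate}
\item[(a)] Let $M$ be perverse on an affine variety $Y$, and let $\cc N$ be lisse on $Y\times\bb A^1$. The groups $H^0_c(Y,M\otimes\cc N_\tau)$ are the stalks of a sheaf on $\bb A^1$ without punctual sections.
\item[(b)] Let $M$ be perverse on $\bb T$, and let finitely many $\gamma_j\in\bb Z^s$ span $\bb Q^s$. For general $(c_j)$, $H^i_c(\bb T,M\otimes\fL(\sum c_jt^{\gamma_j}))=0$ for all $i\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are due to Katz \cite{Ka} and to Katz and Laumon \cite{KL}. In (a), the direct image of $M\otimes\cc N[1]$ on $\bb A^1$ lies in ${}^pD^{\geq0}$ by Artin's theorem \cite[4.1]{BBD}, so its cohomology sheaf of degree $-1$ has no punctual sections. In (b), the map $(t^{\gamma_j})$ to affine space is affine and quasi-finite, so the direct image of $M$ is perverse. Its Fourier transform is perverse, hence generically concentrated in one degree.
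\end{proof}

We also use the following dichotomy. Let $\varphi$ be the quotient map of $\bb T$ by a one-dimensional subtorus and let $M$ be a simple perverse sheaf. Then
\begin{equation}\label{E:dich}
\text{either $M=\varphi^*M'[1]$ with $M'$ perverse, or $R\varphi_!M$ is perverse.}
\end{equation}
Indeed $R\varphi_!M\in{}^pD^{[0,1]}$. If its ${}^pH^1$ is nonzero, adjunction embeds $M$ in a pullback, and subobjects of pullbacks are pullbacks \cite[4.2.6]{BBD}.

\bigskip\noindent{\bf Twists of conductor two.} For odd $p$ let $\fQ(y):=\fL(y^2)$. For $p=2$ let $\fQ(y)$ be the rank one sheaf on $\bb A^1$ attached to the Witt vector $(y,0)$ and a faithful character of $\bb Z/4$; its square is $\fL(y)$. In both cases the Swan conductor at infinity is $2$.

Let $\cc N(y):=\fQ(zy)\otimes\fL(cy)$ with $(z,c)\neq(0,0)$. Each geometric isomorphism class occurs only finitely often among the sheaves $\cc N(\tau y)$. (For $p=2$ and $z\neq0$, take squares.) If $z\neq0$, then $H^1_c(\bb A^1,\cc N)$ has dimension one, and its eigenvalue $\alpha\in\bb Q(\zeta_{p^2})$ has weight one. That field has a single prime above $p$, so $\alpha$ and $\bar\alpha$ have the same order. Therefore
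\begin{equation}\label{E:half}
H^1_c(\bb G_m,\cc N)\ \text{ has slopes $0$ and $\tfrac12$ when $z\neq0$.}
\end{equation}
These are also the slopes of $\bb H(\Ql[1])$ on $\bb G_m$, which is the reason for the definition of $\bb H$.

\begin{lemma}\label{L:step}
Let $M$ be a complex on $\bb G_m$, and put $M_\tau:=M\otimes\cc N(\tau y)$.
\begin{enumerate}
\item[(a)] If $H^i_c(M_\tau)\succeq\Pi_i$ for all $i$ and almost all $\tau$, then $H^i_c(M)\succeq\Pi_i+X\Pi_{i-1}$.
\item[(b)] If $z\neq0$ and $\bb H(M_\tau)\succeq\Pi$ for almost all $\tau$, then $\bb H(M)\succeq\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
After extending the field, list with multiplicity the geometrically simple constituents $M^\nu$ of the perverse cohomology sheaves of $M$, with $M^\nu$ occurring in degree $i_\nu$. The group $H^i_c(M^\nu)$ vanishes for $i\neq0$, except when $M^\nu$ is geometrically constant. In that case there is also an $H^1_c$, isomorphic to $H^0_c(M^\nu)(-1)$. The slopes of $H^i_c(M)$ form a submultiset of those of $\bigoplus_\nu H_c^{i-i_\nu}(M^\nu)$. For almost all $\tau$ no $M^\nu_\tau$ is geometrically constant, so the slopes of $H^i_c(M_\tau)$ are exactly those of $\bigoplus_{i_\nu=i}H^0_c(M^\nu_\tau)$.

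Let $\cc V^\nu$ be the sheaf with stalks $H^0_c(M^\nu_\tau)$ given by Lemma \ref{L:perv}(a). Lemma \ref{L:spec} yields $\bigoplus_{i_\nu=i}H^0_c(M^\nu)\succeq\Pi_i$, and (a) follows.

For (b), when $M^\nu$ is geometrically constant, replace $\cc V^\nu$ by the constant sheaf with stalk $\bb H(M^\nu)$. By (\ref{E:half}) this changes no slope at $\tau\neq0$. Now $\cc V^\nu_0=\bb H(M^\nu)$ for every $\nu$, and we apply Lemma \ref{L:spec} to $\bigoplus_\nu\cc V^\nu(i_\nu/2)$.
\end{proof}

\subsection{Main theorem on perverse sheaves}

\begin{theorem}\label{T:general}
Let $M$ be perverse on $\bb T$, let $\gamma_1,\ldots,\gamma_s\in\bb Z^s$ be linearly independent, and let $0\leq r\leq s$. Suppose that for all $z_j$ and $c_j$
\begin{equation}\label{E:hyp}
H^0_c\Big(\bb T,\ M\otimes\bigotimes_{j\leq r}\fQ(z_jt^{\gamma_j})\otimes\bigotimes_{j\leq s}\fL(c_jt^{\gamma_j})\Big)\succeq\Pi .
\end{equation}
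Then $H^i_c(M)\succeq\binom siX^i\Pi$ and $\bb H(M)\succeq(1+X^{1/2})^{s-r}\Pi$. If $M$ is defined over $\bb F_q$, the Frobenius eigenvalues on $H^*_c(M)$ lie in at most $\Pi(1)$ classes modulo $q^{\bb Z}$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:perv}(b) and constructibility, for general $(z,c)$ the twisted sheaf in (\ref{E:hyp}) has cohomology only in degree $0$. We remove the twists in the order $j=s,\ldots,1$. At each stage a bound is known for general values of the parameters still present. Fix general values of those of index less than $j$, move those of index $j$ along a general line through the origin, and apply Lemma \ref{L:step} to the compactly supported direct image under $t^{\gamma_j}:\bb T\to\bb G_m$.

For $j>r$ we use part (a) of that lemma. After these $s-r$ steps $H^i_c\succeq\binom{s-r}iX^i\Pi$, and so $\bb H\succeq(1+X^{1/2})^{s-r}\Pi$. By part (b), the last bound survives the remaining $r$ steps. Taking $z_j=0$ shows that (\ref{E:hyp}) also holds with $r=0$, which gives the bound for $H^i_c(M)$.

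For the last assertion we use a d\'evissage like that of Gabber and Loeser \cite{GL}. Pushing forward by a finite map, we may assume that the $t^{\gamma_j}$ are the coordinates. Let $e(M)$ be the dimension of $H^0_c(M\otimes\fL(\sum c_jt_j))$ for general $c$, so that $e(M)\leq\Pi(1)$. By Lemma \ref{L:perv}, $e$ is additive in exact sequences, and $e(M)$ bounds that dimension for every $c$.

We show by induction on $s$ that there are at most $e(M)$ classes. This is clear for $s=0$, and we may assume that $M$ is simple. Apply (\ref{E:dich}) to the projection $\varphi$ omitting $t_s$. If $M=\varphi^*M'[1]$, the K\"unneth formula shows that $M$ and $M'$ give the same classes and that $e(M')=e(M)$. Otherwise $M':=R\varphi_!M$ is perverse and has the same cohomology as $M$, and taking $c_s=0$ shows that $e(M')\leq e(M)$.
\end{proof}

\section{Lower order families of toric sums}\label{S:toric}

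{\bf Notation.} Let $\Omega\subset\bb R^s$ be a rational polytope containing $0$. A \emph{sheaf of type $\Omega$} is a sheaf $\cc E=\cc L\cc F\otimes\cc N$ of the following form. The sheaf $\cc F$ comes from a lower order family, in any number of variables $x$, with $\Gamma\subset\Omega$. The sheaf $\cc N$ is a tensor product of sheaves $\fL(ct^\gamma)$ with $\gamma\in\Omega$ and $\fQ(zt^\gamma)$ with $2\gamma\in\Omega$, where $\gamma\in\bb Z^s$. We enlarge $\bb F_q$ whenever necessary to contain all coefficients.

Put $b_0:=1/(p-1)$, $b_1:=p/(p-1)$ and $\partial_l:=t_l\,\partial/\partial t_l$. We work over $\bb Q_q(\zeta_{p^2})$, adjoining roots of a uniformizer of $\bb Q_p(\zeta_{p^2})$ as needed. The power of such a root having $\ord_p$ equal to $h$ is written $\varpi^h$. The Frobenius automorphism $\sigma$ of $\bb Q_q$ is extended so as to fix $\zeta_{p^2}$ and these roots.

\subsection{Frobenius and the connection}

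\begin{proposition}\label{P:mat}
Let $\cc E$ be of type $\Omega$, and write $\cc LH_\Delta=\sum_{i\in I}X^{w_i}$. There are $I\times I$ matrices $A,C_1,\ldots,C_s$ of Laurent series in $t$ with the following properties.
\begin{enumerate}
\item[(1)] The coefficient of $t^\gamma$ in $A_{ij}$ has $\ord_p\geq b_0(w_\Omega(\gamma)+pw_i-w_j)$.
\item[(2)] The coefficient of $t^\gamma$ in $(C_l)_{ij}$ has $\ord_p\geq b_0\omega+\max(0,\omega-1)$, where $\omega:=w_\Omega(\gamma)+w_i-w_j$.
\item[(3)] The operators $\nabla_l:=\partial_l+C_l$ commute, and $\partial_lA+pC_l^\sigma(t^p)A=AC_l$.
\item[(4)] Let $\bb F_{p^m}\supset\bb F_q$, and let $\hat\lambda$ be the Teichm\"uller lift of $\lambda\in\bb T(\bb F_{p^m})$. The Frobenius eigenvalues of $\cc E$ at $\lambda$ are those of $A^{\sigma^{m-1}}(\hat\lambda^{p^{m-1}})\cdots A^\sigma(\hat\lambda^p)A(\hat\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
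\emph{Rank one sheaves.} Let $E$ be the Artin--Hasse series, and let $\pi$ be the zero of $\sum y^{p^i}/p^i$ of order $b_0$ with $E(\pi)=\psi(1)$. Put
\[
\pi_j:=\sum_{i\leq j}\pi^{p^i}/p^i=-\sum_{i>j}\pi^{p^i}/p^i,\qquad\text{so that}\quad \ord_p(p^j\pi_j)\geq b_1p^j-1 .
\]
For $\fL(ct^\gamma)$ put $y:=\hat ct^\gamma$, $A:=E(\pi y)$ and $C_l:=\partial_l\sum_j\pi_jy^{p^j}$. The term $y^{p^j}$ has weight at most $p^j$, which gives (2). The other properties are the standard ones of Dwork's splitting function. This also covers $\fQ$ for odd $p$.

For $\fQ(zt^\gamma)$ with $p=2$, use the same formulas with a zero $\pi'$ of order $\frac12$ in place of $\pi$; property (4) is in \cite{LW}. Now $y^{2^j}$ has weight at most $2^{j-1}$, while $\ord_2\pi'_0=\frac12$ and $\ord_2(2^j\pi'_j)\geq2^j-1$ for $j\geq1$. So (1) and (2) hold again.

\emph{The sheaf $\cc F$.} Lift the terms $y$ of $G$ using Teichm\"uller units, and put
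\[
F:=\prod_yE(\pi y),\qquad\hat G:=\sum_y\sum_j\pi_jy^{p^j},\qquad D_m:=x_m\frac{\partial}{\partial x_m}+x_m\frac{\partial\hat G}{\partial x_m}.
\]
Let $K(b;\rho)$ be the set of series in which the coefficient of $t^\gamma x^\mu$ has $\ord_p\geq b(w_\Gamma(\gamma)+w_\Delta(\mu))+\rho$, and let $K(b)$ be the union over $\rho$. Let $v_1,\ldots,v_N$ be a monomial basis of the graded Jacobian ring of $f$. Their weights $w_i$ are the exponents of $H_\Delta$ \cite{AS89}. We use \cite[Theorems 3.8 and 3.9]{HS}: \emph{for rational $b\in(b_0,b_1]$, each element of $K(b;\rho)$ is congruent modulo $\sum_mD_mK(b)$ to a unique element $\sum_i a_i(t)v_i$ of $K(b)$, and this element lies in $K(b;\rho)$.}

The operators $\partial_l+\partial_l\hat G$ commute with each other and with the $D_m$. Define $C_l$ by $(\partial_l\hat G)v_j\equiv\sum_i(C_l)_{ij}v_i$. By uniqueness it does not depend on $b$. Since $\partial_l\hat G\in K(b;b_0-b)$, the coefficient in (2) has order at least $b\omega+b_0-b$. Letting $b\to b_0$, and taking $b=b_1$, gives (2).

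Let primes denote the same objects for the family $G^\sigma(x,t^p)$. Its relative polytope is $p\Gamma$, the same monomials $v_i$ serve for it, and $C_l'=pC_l^\sigma(t^p)$. Let $U_x$ send $x^\mu$ to $x^{\mu/p}$ if $p\mid\mu$, and to $0$ otherwise. The map $\alpha:=U_x\circ F$ takes $K(b_1)$ to $K'(b_1)$ and satisfies
\[
\alpha D_m=pD_m'\alpha,\qquad\alpha(\partial_l+\partial_l\hat G)=(\partial_l+\partial_l\hat G')\alpha,\qquad\alpha v_j\in K'(b_1;-b_0w_j).
\]
Define $A$ by $\alpha v_j\equiv\sum_iA_{ij}v_i$. These relations give (1) and (3). This is the relative Frobenius matrix of \cite[\S\S3.2--3.3]{HS}, where (4) is proved.

\emph{Operations.} The image of $(\bb Z^N)^{\otimes k}$ in $\cc L(\bb Q^N)$ has a basis of weight vectors for the diagonal torus. In this basis take the matrices $\cc L(A)$ and $d\cc L(C_l)$, where $d\cc L$ is the Lie algebra action. The $(i,j)$ entry of $\cc L(A)$ is an integral combination of products of entries of $A$ whose row weights add up to $w_i$ and whose column weights add up to $w_j$. The $(i,j)$ entry of $d\cc L(C_l)$ is an integral combination of entries of $C_l$ whose row and column weights differ by $w_i-w_j$. As $w_\Omega$ is subadditive, (1) and (2) persist. Properties (3) and (4) are functorial.

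Finally, tensoring with a rank one sheaf multiplies the matrices $A$ and adds the matrices $C_l$. This preserves all four properties.
\end{proof}

\subsection{Computing cohomology after a twist}

The next proof follows the pattern of \cite{AS89} and \cite{HS2}. The general twist takes the place of a nondegeneracy condition on $\cc L$.

\begin{proposition}\label{P:dwork}
Let $\cc E$ be of type $\Omega=\Delta_\infty(g)$, where $g$ is nondegenerate and $\dim\Omega=s$. For almost all $\tau$, $L(\cc E\otimes\fL(\tau g),T)^{(-1)^{s+1}}$ is a polynomial of degree $\Vol(\Omega)\rk\cc E$ whose slopes lie above $H_\Omega\cdot\cc LH_\Delta$.
\end{proposition}

\begin{proof}
Take the matrices of Proposition \ref{P:mat} for $\cc E\otimes\fL(\tau g)$. For $j\in I$ and $u$ a lattice point of the cone over $\Omega$, give the vector $t^ue_j$ the weight $W:=w_\Omega(u)+w_j$. For rational $b\in[b_0,b_1)$, let $\cc B_b$ be the Banach space with orthonormal basis $\varpi^{bW}t^ue_j$. Its reduction is the graded free module $\bar{\cc B}:=\bigoplus_j\bar Se_j$. Here $\bar S$ is the graded ring in which $t^ut^{u'}$ is $t^{u+u'}$ if the weights add, and $0$ otherwise.

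\emph{Reduction of the connection.} Put $\eta:=b-b_0\in[0,1)$. The term $t^\gamma$ of $(C_l)_{ij}$ takes a basis vector of weight $W$ to a multiple of one of weight $W'\leq W+\omega$. By (2), its contribution to the matrix of $\varpi^\eta\nabla_l$ has order at least
\[
b(W+\omega-W')+\eta(1-\omega)+\max(0,\omega-1).
\]
This is nonnegative and tends to infinity with $\gamma$. It vanishes only if $W'=W+\omega$ and $\omega\leq1$, and for $\eta>0$ only if moreover $\omega=1$. So for $b>b_0$ the operators $\varpi^\eta\nabla_l$ reduce to commuting $\bar S$-linear endomorphisms $\theta_l$ of $\bar{\cc B}$, homogeneous of degree one and independent of $b$. For $b=b_0$, $\nabla_l$ reduces to $\theta_l$ plus terms of smaller degree. By construction
\[
\theta_l=\theta_l^0+\kappa\tau g_l,
\]
where $g_l\in\bar S$ is the weight one part of $\partial_lg$, and $\theta_l^0$ and the constant $\kappa\neq0$ do not depend on $\tau$.

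\emph{Regularity.} The $g_l$ form a regular sequence in $\bar S$ with finite dimensional quotient \cite[\S2]{AS89}. Hence $\bar{\cc B}$ is a finite free module over the polynomial ring $\Lambda$ in $g_1,\ldots,g_s$, generated in degrees at most $\delta$, say. Consider the graded $\Lambda$-module
\[
\bar{\cc B}\Big/\sum_l\big(g_l+(\kappa\tau)^{-1}\theta_l^0\big)\bar{\cc B}.
\]
It vanishes in the finitely many degrees in $(\delta,\delta+1]$ when $\tau^{-1}=0$, and therefore for almost all $\tau$. Fix such a $\tau$. Since $\Lambda$ is generated in degree one, the module then vanishes in all degrees above $\delta$. Thus the $\theta_l$ are a homogeneous system of parameters for the Cohen--Macaulay module $\bar{\cc B}$ over $\Lambda[\theta_1,\ldots,\theta_s]$, and so they form a regular sequence. Their cokernel has a basis of monomial vectors $\epsilon_\nu$ whose weights $h_\nu$ satisfy $\sum X^{h_\nu}=H_\Omega\cdot\cc LH_\Delta$.

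Filtering by degree and lifting to characteristic zero \cite[Theorem A.1]{AS89}, we find that the Koszul complex of the $\nabla_l$ on $\cc B_{b_0}$ has cohomology only in top degree. This top cohomology $\cc H$ has basis $\{\epsilon_\nu\}$. For $b>b_0$, successive approximation shows that each $\xi\in\cc B_b$ is congruent modulo $\sum\nabla_l\cc B_b$ to a combination of the $\epsilon_\nu$ of no larger norm in $\cc B_b$. As $\cc B_b\subset\cc B_{b_0}$, this combination is the class of $\xi$ in $\cc H$.

\emph{Frobenius.} Let $\Phi:=\sigma^{-1}\circ U_t\circ A$, with $U_t$ defined like $U_x$. By (3), $\Phi\nabla_l=p\nabla_l\Phi$. By (1), the coefficient of a monomial vector of weight $W'$ in the image of one of weight $W$ has order at least $b_1W'-b_0W$. So $\Phi$ is completely continuous on $\cc B_{b_0}$. By (4), Dwork's trace formula \cite[\S2]{HS} and the Koszul complex,
\[
L(\cc E\otimes\fL(\tau g),T)^{(-1)^{s+1}}=\prod_{i=0}^s\det(1-q^iT\Phi^a\mid\cc B_{b_0})^{(-1)^i\binom si}=\det(1-T\Phi^a\mid\cc H).
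\]
The same estimate shows that $\varpi^{b_0h_\nu}\Phi\epsilon_\nu$ lies in the unit ball of $\cc B_b$ for each $b<b_1$. Hence the coefficient of $\epsilon_\mu$ in the class of $\Phi\epsilon_\nu$ has order at least $bh_\mu-b_0h_\nu$. Let $b\to b_1$. In the basis $\varpi^{b_0h_\nu}\epsilon_\nu$ of $\cc H$, row $\mu$ of the matrix of $\Phi$ then has order at least $h_\mu$. Consequently the entries of $\wedge^j\Phi^a$ have $\ord_q$ at least the sum of the $j$ smallest $h_\nu$, as required.
\end{proof}

\subsection{$L$-functions of the family}

The optimal constant requires an estimate for each constituent of $\cc L\cc F$ separately. We obtain it by comparing the exact degree just found with a lower bound valid for every lisse sheaf. Write $h^s_c$ for $\dim H^s_c(\bb T,-)$.

\begin{lemma}\label{L:lower}
Let $\cc G$ be lisse on $\bb T$, and let $g:\bb T\to\bb A^1$ have finitely many critical points, with Milnor numbers adding up to $\mu$. Then $h^s_c(\cc G\otimes\fL(\tau g))\geq\mu\rk\cc G$ for almost all $\tau$.
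\end{lemma}

\begin{proof}
Let $M:={}^pH^0(Rg_!\cc G[s])$. For almost all $\tau$, the twists by $\fL(\tau y)$ of all the perverse cohomology sheaves of $Rg_!\cc G[s]$ have compactly supported cohomology only in degree zero, and all their breaks at infinity are at least one. The Grothendieck--Ogg--Shafarevich formula then gives
\[
h^s_c(\cc G\otimes\fL(\tau g))=\chi(\bb A^1,M\otimes\fL(\tau y))\geq\sum_{y\in\bb A^1}\operatorname{dimtot}\phi_y(M),
\]
where the vanishing cycle functor $\phi$ is normalized to be perverse exact.

Extend $g$ to a proper map on a variety containing $\bb T$ as an open subset. Then $\phi_y(M)$ is $H^0$ of the fibre over $y$, with coefficients in the vanishing cycles of $\cc G[s]$ extended by zero. A critical point of $g$ is isolated in the support of that complex, so it contributes a direct summand. By Deligne's Milnor formula \cite[XVI]{SGA7}, the total dimension of this summand is $\rk\cc G$ times the Milnor number.
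\end{proof}

\begin{proposition}\label{P:middle}
Let $\cc E$ be of type $\Omega$.
\begin{enumerate}
\item[(a)] If $\Omega$ is admissible, then $H^s_c(\bb T,\cc E)\succeq H_\Omega\cdot\cc LH_\Delta$.
\item[(b)] If $\Omega$ contains $s$ linearly independent lattice points, then every lisse subquotient $\cc G$ of $\cc E$ satisfies $h^s_c(\cc G)\leq\Vol(\Omega)\rk\cc G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\Omega$ is admissible, and let $\cc G_\nu$ be the geometrically irreducible constituents of $\cc E$. Nondegeneracy is an open condition on the coefficients. So by Lemma \ref{L:perv}(b) there is a nondegenerate $g$ with $\Delta_\infty(g)=\Omega$ such that, for almost all $\tau$, every $\cc G_\nu\otimes\fL(\tau g)$ has cohomology only in degree $s$. Proposition \ref{P:dwork} then describes $H^s_c(\cc E\otimes\fL(\tau g))$, and (a) follows from Lemmas \ref{L:spec} and \ref{L:perv}(a).

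Suppose in addition that $0$ is interior to $\Omega$. Then $\Fbar[t^\pm]/(\partial_1g,\ldots,\partial_sg)$ has dimension $\Vol(\Omega)$, by Kouchnirenko's theorem (see \cite[\S2]{AS89}). By Lemma \ref{L:lower}, for almost all $\tau$,
\[
h^s_c(\cc G_\nu\otimes\fL(\tau g))\geq\Vol(\Omega)\rk\cc G_\nu .
\]
By Proposition \ref{P:dwork} the two sides have the same sum over $\nu$, so equality holds for each $\nu$. Specializing to $\tau=0$ proves (b) for the $\cc G_\nu$, and hence for $\cc G$, in this case.

In general we approximate $\Omega$. Choose a smooth projective fan refining the normal fan of $\Omega$, with primitive ray generators $n_i$. Given $\varepsilon>0$, there is a rational polytope $\{u\mid\langle n_i,u\rangle\leq d_i\}$ with this normal fan which contains $\Omega$ in its interior and has normalized volume less than $\Vol(\Omega)+\varepsilon$. For a large $m$ prime to $p$, choose integers $d_i'\in[md_i,md_i+2]$ prime to $p$. Then $\Omega':=\{u\mid\langle n_i,u\rangle\leq d_i'\}$ is a lattice polytope with the same normal fan. It contains $m\Omega$ in its interior, and $\Vol(\Omega')<m^s(\Vol(\Omega)+\varepsilon)$.

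We claim that $\Omega'$ is admissible. Its divisor is very ample. By Bertini's theorem, each face polynomial $g_\Sigma$ of a general $g$ supported in $\Omega'$ therefore defines a smooth, possibly empty, hypersurface in $\bb T$. If $\Sigma$ lies in the $i$-th facet, then $\sum_ln_{il}\partial_lg_\Sigma=d_i'g_\Sigma$. As $p\nmid d_i'$, a critical point of $g_\Sigma$ would be a singular point of that hypersurface. This proves the claim.

Let $\gamma_1,\ldots,\gamma_s$ be independent lattice points of $\Omega$, and let $[m]$ be the $m$-th power map of $\bb T$. For general $c$, both $\cc G':=\cc G\otimes\fL(\sum c_jt^{\gamma_j})$ and $[m]^*\cc G'$ have cohomology only in degree $s$, and $h^s_c(\cc G)\leq h^s_c(\cc G')$, by Lemma \ref{L:perv}. The Euler characteristic is multiplicative in the tame covering $[m]$ \cite{Il}. Moreover $[m]^*\cc G'$ is a subquotient of a sheaf of type $\Omega'$. The case already treated gives
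\[
h^s_c(\cc G)\leq m^{-s}h^s_c([m]^*\cc G')\leq(\Vol(\Omega)+\varepsilon)\rk\cc G .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hodge}]
Choose independent lattice points $\gamma_1,\ldots,\gamma_s\in\Omega$ with $2\gamma_j\in\Omega$ for $j\leq r(\Omega)$. For $M=\cc L\cc F[s]$, the twisted sheaves in (\ref{E:hyp}) are of type $\Omega$. Apply Proposition \ref{P:middle}(a) and Theorem \ref{T:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
After a monomial change of coordinates, $G$ involves only $\tilde s$ of the parameters. By the K\"unneth formula we may assume $\tilde s=s$; the case $\tilde s=0$, where $V=1$, is immediate. The exponents $\gamma$ occurring in $P$ lie in $\Gamma$ and span $\bb R^s$. So there are independent lattice points $\gamma_1,\ldots,\gamma_s\in\Gamma$ with $2\gamma_j\in\Gamma$ for $j\leq r(\Gamma)$. By Proposition \ref{P:middle}(b), Theorem \ref{T:general} applies to $\cc L\cc F[s]$ with $\Pi=\lfloor V\cdot\cc LN\rfloor X^{-\infty}$. This proves (a), (b) and the second bound in (c).

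For the first bound in (c), it suffices to show that each geometrically irreducible constituent $\cc G$ of $\cc L\cc F$ satisfies
\[
\dim H^*_c(\bb T,\cc G)\leq2^{s-1}\max(V,2)\rk\cc G .
\]
Let $\bb T_i$ be the one-dimensional subtorus on which all $t^{\gamma_j}$ with $j\neq i$ are trivial, and let $\varphi_i:\bb T\to\bb T/\bb T_i$ be the quotient map.

Suppose that $\cc G$ is a pullback under every $\varphi_i$. Then it becomes geometrically constant under the isogeny $\iota:\prod\bb T_i\to\bb T$. Being irreducible, it is geometrically a direct summand of $\iota_*\Ql$, whose cohomology has dimension $2^s$. This gives the bound.

Otherwise $M:=R\varphi_{i!}\cc G[s]$ is perverse for some $i$, by (\ref{E:dich}). Let $\Omega$ be the convex hull of $\Gamma$ and the $s-1$ points $2\gamma_j$, $j\neq i$. Apply Theorem \ref{T:general} to $M$ on $\bb T/\bb T_i$, with $r=s-1$. By the projection formula and Proposition \ref{P:middle}(b), we get
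\[
\dim H^*_c(\bb T,\cc G)\leq\Vol(\Omega)\rk\cc G .
\]
It remains to see that $\Vol(\Omega)\leq2^{s-1}V$. If an $s$-dimensional polytope contains $0$ and $\gamma$, then adjoining $2\gamma$ at most doubles its volume. Indeed, it adds a pyramid with apex $2\gamma$ over each facet visible from that point. If the facet is given by the inequality $\langle n,u\rangle\leq d$, then $\langle n,2\gamma\rangle-d\leq d$. So this pyramid is no larger than the one over the same facet with apex $0$.
\end{proof}

\section{Other families}

\subsection{Extremal families}\label{SS:ex}

Let $V\in\{1,2\}$ and $G=x+t_1^V+t_2+\cdots+t_s$, and let $\cc L$ be the $p$-th tensor power. Then $\cc L\cc F$ is the constant sheaf of rank one, and $R+S=2^s=2^{s-1}\max(V,2)$.

Next let $p$ be odd and let $d,m$ be positive integers prime to $p$. Put
\[
G=x_1^2+x_2^m+x_2^{-m}+2x_1u+h,\qquad u:=t_1^d+t_1^{-d},\qquad h:=t_2+\cdots+t_s .
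\]
Here $N=4m$ and $V=4d$. Completing the square in $x_1$, we see that the constituents of $\cc F$ are $2m$ constant twists of $\fL(h)$, of weight one, and $2m$ constant twists of $\fL(h-u^2)$, of weight two.

Choose $j\geq1$ with $4mj\equiv-1\pmod p$, and let $\cc L:=(\wedge^N)^{\otimes j}\otimes\mathrm{id}$, so that $\cc LN=4m$. The constituents of $\cc L\cc F$ are constant twists of $\fL(\pm u^2/2)$, of two consecutive weights $w$ and $w+1$. The group $H^1_c(\bb G_m,\fL(\pm u^2/2))$ is pure of weight one and has dimension $4d$. So $H^{s+i}_c(\bb T,\cc L\cc F)$ has dimension $\binom{s-1}iV\cdot\cc LN$, and its weights are $w+2i+1$ and $w+2i+2$. No cancellation is possible between different degrees, and $R+S=2^{s-1}V\cdot\cc LN$.

Finally let $p$ be odd, $G=x+(t_1+t_2)^2$ and $\cc L=\mathrm{id}$. Then $\Omega=\Gamma$ is admissible, $r(\Gamma)=s=2$, and $\Pi=(1+X^{1/2})^2$. The sum of $\psi(\mathrm{Tr}\,(t_1+t_2)^2)$ over $\bb T(\bb F_q)$ is $1+2\mathfrak g-q\mathfrak g$, where $-\mathfrak g$ is the quadratic Gauss sum. The reciprocal zeros thus have slopes $0,\frac12,\frac12$, and the reciprocal pole has slope $\frac32$. This is equality in the last statement of Theorem \ref{T:hodge}.

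\subsection{Arbitrary families}\label{SS:all}

For arbitrary $G$, the cohomology of the fibres is spread over several degrees. We resolve it by sheaves, in the spirit of Beilinson's basic lemma \cite{Be}. For a finite set $Z\subset\bb G_m$, with complement $\iota:U\to\bb G_m$, there is an exact sequence of perverse sheaves
\begin{equation}\label{E:res}
0\to\Ql[1]\to J^0_Z\to J^1_Z\to0,\qquad J^0_Z:=R\iota_*\Ql[1],\quad J^1_Z:=\bigoplus_{z\in Z}\delta_z(-1).
\end{equation}

\begin{lemma}\label{L:flat}
Let $M$ be a complex on $\bb G_m\times Y$ with no cohomology sheaves in positive degree, and let $m>\dim Y$. For a general set $Z$ of $m$ points, the complexes $R\pr_!(M\otimes J^0_Z)$ and $R\pr_!(M\otimes J^1_Z)$ on $Y$ have no cohomology sheaves in positive degree.
\end{lemma}

\begin{proof}
This is clear for $J^1_Z$. For $J^0_Z$, (\ref{E:res}) shows that the only possible stalk cohomology at $y$ in positive degree is the cokernel of the Gysin map
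\[
\bigoplus_{z\in Z}\cc H^0(M)_{(z,y)}(-1)\longrightarrow H^2_c(\bb G_m\times\{y\},\cc H^0(M)).
\]
This map is onto as soon as the restriction of $\cc H^0(M)$ to the fibre is lisse near one point of $Z$. The pairs $(z,y)$ at which it is not lisse lie in a constructible set with finite fibres over $Y$. The $m$-th fibre power of that set has dimension at most $\dim Y$, so its image in $\bb G_m^m$ is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Put $m:=n+s$. As before we may assume $\dim\Gamma_d=s$. For sets $Z_1,\ldots,Z_n$ of $m$ points, the external product of the resolutions (\ref{E:res}) is a resolution $J^0\to\cdots\to J^n$ of $\Ql[n]$ by perverse sheaves on $\bb G_m^n$. Let $f_0:=\sum_l(x_l^d+x_l^{-d})$, and define complexes on $\bb T$ by
\[
\cc P^i_\tau:=R\pr_!\big(\fL(G+\tau f_0)\otimes J^i\big).
\]
Integrating out one variable at a time and using Lemma \ref{L:flat}, we choose $Z_1,\ldots,Z_n$ in succession so that no $\cc P^i_0$ has cohomology in positive degree. By Artin's theorem on the fibres, there is none in negative degree. So the $\cc P^i_0$ are sheaves.

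Give $\cc P^i_\tau$ the parity of $i$. Let $\cc E_\tau$ be the direct summand of $(\bigoplus_i\cc P^i_\tau)^{\otimes k}$ cut out by $\cc L$ with the sign rule. The $k$-th external power of $J^\bullet$ is an $S_k$-equivariant resolution on $\bb G_m^{nk}$. Its spectral sequence gives
\[
\dim H^*_c\big(\bb T,\cc L(R\pr_!\fL(G)[n])\big)\leq\dim H^*_c(\bb T,\cc E_0).
\]
Now $\cc E_0[s]$ is a summand of the compactly supported direct image of a perverse sheaf under an affine map, so it lies in ${}^pD^{\geq0}$. It lies in ${}^pD^{\leq0}$ because $\cc E_0$ is a sheaf. Hence it is perverse.

Let $\tau\neq0$. By (\ref{E:res}), $\cc P^i_\tau$ is a successive extension of Tate twists of the sheaves of the families obtained from $\tau f_0+G$ by fixing some of the $x_l$ at points of $Z_l$. Each of these is a lower order family with relative polytope inside $\Gamma_d$, and its rank is $(2d)^j$ if $j$ variables remain. So $\cc P^i_\tau$ is lisse of rank $\binom nim^i(2d+m)^{n-i}$. These ranks add up to $N_+$ over even $i$ and to $N_-$ over odd $i$. Therefore $\cc E_\tau$ is lisse of rank $\dim\cc L(\bb Q^{N_+|N_-})$.

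A tensor product of sheaves of lower order families is the sheaf of their sum in disjoint sets of variables $x$. So every constituent of $\cc E_\tau$ is geometrically a subquotient of a sheaf of type $\Gamma_d$. For any twist $\cc N$ allowed in type $\Gamma_d$, Proposition \ref{P:middle}(b) gives
\[
h^s_c(\cc E_\tau\otimes\cc N)\leq\Vol(\Gamma_d)\dim\cc L(\bb Q^{N_+|N_-})\qquad(\tau\neq0).
\]
The groups $H^s_c(\bb T,\cc E_\tau\otimes\cc N)$ are the stalks of a direct summand of the sheaf given by Lemma \ref{L:perv}(a) for $Y=\bb G_m^{nk}\times\bb T$. So the inequality holds at $\tau=0$ too, and Theorem \ref{T:general} applied to $\cc E_0[s]$ gives the stated bound. For the last sentence of the theorem, note that $\Sym^k$ and $\wedge^k$ of a graded space of total dimension $N'$ have dimension at most $\binom{N'+k-1}k$.
\end{proof}

\noindent{\bf Moment $L$-functions.} The $k$-th moment $L$-function of $G$ is attached to the sums of $\psi(\mathrm{Tr}\,G(x,\lambda))$ over $\lambda\in\bb T(\bb F_{q^j})$ and $x\in\bb G_m^n(\bb F_{q^{jk}})$, for $j\geq1$. Up to inversion it is the $L$-function of the $k$-th Adams operation. That operation is the alternating sum of the Schur functors of the hooks $(k-i,1^i)$, each of which is a summand of $\Sym^{k-i}\otimes\wedge^i$. By Theorem \ref{T:all}, the total degree is at most
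\[
2^s\Vol(\Gamma_d)\binom{2N'+k-1}{k}\leq2^s\Vol(\Gamma_d)\,(k+1)^{2N'-1}.
\]
For a family of affine varieties $F_1(x,t)=\cdots=F_c(x,t)=0$ in $\bb A^n\times\bb A^s$, take $G=\sum y_iF_i$ and decompose $\bb A^{c+n+s}$ into tori. The $k$-th moment zeta function is then a product of $2^{c+n+s}$ moment $L$-functions evaluated at $q^{-kc}T$. Its total degree is therefore bounded by an explicit polynomial in $k$, as asked in \cite[\S4]{Wa}.

\end{document}
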